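\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}

\title[The 3D MHD energy cascade from one test function]{The total energy cascade in physical scales of 3D magnetohydrodynamic turbulence from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Bradshaw and Gruji\'c on the cascade of total energy in 3D MHD is proved by testing the energy balance with a single function, the sum of the cut-offs of a cover. Neither ball-by-ball integral estimates nor an averaging lemma is needed. The same computation treats non-regular solutions and gives scale locality of the total energy flux.
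\end{abstract}

\maketitle

\section{Introduction}

The 3D magnetohydrodynamic equations (3D MHD) describe a conducting fluid together with the magnetic field it carries. When such a fluid is turbulent, its total energy is expected to pass from large structures to ever smaller ones until viscosity and resistivity take over (cf.\ \cite{Bi}). This is the \emph{energy cascade}. Across the \emph{inertial range} of scales on which it operates, the mean energy flux should be positive, nearly independent of the scale, and local in scale.

Phenomenological theories of the MHD cascade go back to Iroshnikov and Kraichnan \cite{Ir,Kr} and, in the anisotropic case, to Goldreich and Sridhar \cite{GS}. Locality was studied under scaling hypotheses by Aluie and Eyink \cite{AE}. For the Navier--Stokes equations, Foias, Manley, Rosa and Temam \cite{FMRT} derived a cascade in wavenumbers from the smallness of a Taylor scale, and Dascaliuc and Gruji\'c \cite{DG1} did so in physical space by averaging local fluxes over covers. Bradshaw and Gruji\'c \cite{BG} carried the latter method over to 3D MHD. Their main result, \cite[Theorem 4]{BG}, says that the averaged flux of total energy is comparable to the mean dissipation rate at every scale between a modified Taylor micro-scale and the integral scale.

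The purpose of this note is to give a simpler proof of that theorem. Sections \ref{sec:covers} and \ref{sec:mhd} fix the setting. The proof is in Section \ref{sec:cascade}, where non-regular solutions are also treated, and locality is deduced in Section \ref{sec:locality}. The secondary results of \cite{BG}, on individual transfer mechanisms, are not considered.

In \cite{BG} the energy relation is written on each ball of a cover, and its kinetic and magnetic remainders are estimated there. An averaging lemma then compares the resulting families of local dissipations and local energies with their integral scale counterparts. We avoid these intermediate quantities. The flux is linear in the cut-off, so its ensemble average is a multiple of the flux against the sum of the cut-offs. That sum can be compared pointwise with the cut-off of the whole domain, and one integration finishes the proof.

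The earlier proof is already elementary, and ours has the same two inputs: the energy balance and the derivative bounds on the cut-offs. The gain is one of economy, and several ingredients have close precedents. Pointwise bounds on the sum of the cut-offs underlie the averaging lemma of \cite{BG} and are stated in \cite{DG3}. Sums of cut-offs are inserted in the energy inequality in \cite{DG1,DG2} to control anomalous dissipation, and Leitmeyer \cite{Le} uses linearity to regroup ensembles. In these works the remainders in the cascade estimate are still bounded one cover element at a time and then averaged. Here the sum is used for the entire argument.

\section{Covers, cut-offs and ensemble averages}\label{sec:covers}

Let $\nu>0$ be the viscosity. Fix the \emph{integral domain} $B_0=B(0,R_0)$ and a time $T\geq R_0^2/\nu$.

\begin{definition}
Let $K_1,K_2\in\mathbb N$ and $0<R\leq R_0$. A cover of $B_0$ by open balls $\{B(x_i,R)\}_{i=1}^n$ with centers in $B_0$ is a \emph{$(K_1,K_2)$-cover at scale $R$} if
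\[
(R_0/R)^3\leq n\leq K_1(R_0/R)^3
\]
and no point of $B_0$ lies in more than $K_2$ of the balls $B(x_i,2R)$.
\end{definition}

The cut-offs are smooth functions $\phi_i(x,t)=\theta(t)\psi_i(x)$ on $\R^3\times[0,T]$, for $0\leq i\leq n$. The time factor satisfies $0\leq\theta\leq1$ and vanishes near $t=0$. The function $\psi_0\in C_0^\infty(B(0,2R_0))$ takes values in $[0,1]$ and equals $1$ on $B_0$. For $i\geq1$ we have $0\leq\psi_i\leq\psi_0$ and, with $x^*$ the point of $\overline{B_0}$ nearest to $x$,
\[
\psi_i(x)=\psi_0(x)\ \text{ if }x^*\in B(x_i,R),\qquad \psi_i(x)=0\ \text{ if }x^*\notin B(x_i,2R).
\]
This expresses the radial continuation of boundary elements used in \cite{DG1,BG}. If $B(x_i,R)=B_0$, we take $\psi_i=\psi_0$. Finally, for fixed $C_0>0$ and $0<\sigma<1$,
\begin{equation}\label{eq:refined}
|\partial_t\phi_i|\leq \frac{C_0}{T}\,\phi_i^\sigma,\qquad |\Delta\phi_i|\leq\frac{C_0}{R^2}\,\phi_i^\sigma\qquad(1\leq i\leq n).
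\end{equation}
The refined cut-offs of \cite{BG}, with exponents $\delta$ and $\rho$, satisfy \eqref{eq:refined} with $\sigma=\min\{\delta,2\rho-1\}$ and $C_0$ three times the constant used there.

All that we need from the geometry is
\begin{equation}\label{eq:overlap}
\phi_i\leq\phi_0\leq\sum_{j=1}^n\phi_j,\qquad\text{at most $K_2$ of $\phi_1,\dots,\phi_n$ are non-zero at any point.}
\end{equation}
Indeed, $x^*$ lies in at most $K_2$ of the open balls $B(x_j,2R)$. It also lies in some closed ball $\overline{B(x_j,R)}$, so some $\psi_j$ equals $\psi_0$ at each point of a dense set, and $\phi_0\leq\sum\phi_j$ follows by continuity. Properties \eqref{eq:overlap} are taken as axioms in \cite{Le}, and the results below hold for any family satisfying \eqref{eq:refined}, \eqref{eq:overlap} and the bounds on $n$.

For a density $f$ and a vector field $J$ we write
\[
[f]=\frac1{TR_0^3}\int_0^T\!\!\int f\,dx\,dt,\qquad F(\phi)=[J\cdot\nabla\phi].
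\]
The \emph{ensemble average} of the local fluxes of $J$, per unit time and mass, is
\begin{equation}\label{eq:average}
\langle F\rangle_R=\frac1n\sum_{i=1}^n\frac1{TR^3}\int_0^T\!\!\int J\cdot\nabla\phi_i\,dx\,dt
=\frac{R_0^3}{nR^3}\,F(S),\qquad S=\sum_{i=1}^n\phi_i.
\end{equation}
The factor $R_0^3/(nR^3)$ lies in $[1/K_1,1]$.

\begin{remark}
As in \cite{DG1}, $K_2$ counts the doubled balls. The definition in \cite{BG} speaks of cover elements, but the bound $S\leq K_2\phi_0$ used there requires the present reading. If only the balls $B(x_i,R)$ are counted, replace $K_2$ by $6^3K_2$ throughout. To see this, note that each set $B(x_i,R)\cap B_0$ contains a ball of radius $R/2$ and lies in $B(x,3R)$ whenever $x\in B(x_i,2R)$, and compare volumes.
\end{remark}

\section{The 3D MHD equations}\label{sec:mhd}

With resistivity $\eta>0$ and total pressure $P$ (fluid plus magnetic), the system on $\R^3$ is
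\begin{align*}
u_t-\nu\Delta u+(u\cdot\nabla)u-(b\cdot\nabla)b+\nabla P&=0,\\
b_t-\eta\Delta b+(u\cdot\nabla)b-(b\cdot\nabla)u&=0,\qquad \nabla\cdot u=\nabla\cdot b=0.
\end{align*}
We use the notation
\begin{align*}
e&=\tfrac12(|u|^2+|b|^2),& E&=\nu|\nabla u|^2+\eta|\nabla b|^2,\\
q&=\tfrac12(\nu|u|^2+\eta|b|^2),& J&=(e+P)u-(u\cdot b)b.
\end{align*}
From now on $F$ is the flux of this field $J$, the \emph{total energy flux}. The formula for $J$ plays no part in the proofs.

For a \emph{suitable weak solution} (cf.\ \cite{HX}) these four quantities are locally integrable and, by definition,
\[
e_t-\Delta q+\nabla\cdot J+E\leq0
\]
in the sense of distributions. Let $\phi\geq0$ be smooth on $\R^3\times[0,T]$, compactly supported in $x$, and zero near $t=0$. Then we have the \emph{generalized energy inequality}
\begin{equation}\label{eq:energy}
[E\phi]\leq F(\phi)+H(\phi),\qquad\text{where}\quad H(\phi)=[e\,\phi_t+q\,\Delta\phi].
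\end{equation}
If $\phi(\cdot,T)\neq0$, this is obtained by multiplying $\phi$ by non-increasing functions of $t$ that vanish near $T$ and tend to $1$. The extra term is non-positive and can be dropped.

\section{The cascade of total energy}\label{sec:cascade}

The integral scale energy and dissipation rate, the Taylor micro-scale and the magnetic Prandtl number are
\[
e_0=[e\,\phi_0^\sigma],\qquad E_0=[E\phi_0],\qquad \tau=\Big(\frac{\nu e_0}{E_0}\Big)^{1/2},\qquad Pr=\frac\nu\eta.
\]
We assume $E_0>0$ and set
\[
\beta=\big(4C_0K_2(1+Pr^{-1})\big)^{-1/2}.
\]

\begin{theorem}\label{thm:main}
Let $(u,b,P)$ be a suitable weak solution of 3D MHD for which equality holds in \eqref{eq:energy} for the cut-offs $\phi_i$. If $\tau/\beta\leq R\leq R_0$, then every $(K_1,K_2)$-cover at scale $R$ satisfies
\[
\frac1{2K_1}E_0\leq\langle F\rangle_R\leq2K_2E_0.
\]
\end{theorem}

\begin{proof}
By linearity, $F(S)=[ES]-H(S)$. Since $q\leq(\nu+\eta)e$ and $1/T\leq(\nu+\eta)/R^2$, properties \eqref{eq:refined} and \eqref{eq:overlap} give, at every point,
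\begin{equation}\label{eq:pointwise}
\phi_0\leq S\leq K_2\phi_0,\qquad |e\,S_t+q\,\Delta S|\leq\frac{2C_0K_2(\nu+\eta)}{R^2}\,e\,\phi_0^\sigma.
\end{equation}
Integrating, we find $E_0\leq[ES]\leq K_2E_0$ and
\begin{equation}\label{eq:remainder}
|H(S)|\leq\frac{\nu e_0}{2\beta^2R^2}=\frac{E_0}2\Big(\frac{\tau}{\beta R}\Big)^2\leq\frac{E_0}2.
\end{equation}
Hence $\frac12E_0\leq F(S)\leq2K_2E_0$, and \eqref{eq:average} gives the claim.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 4]{BG}. The parameter there is $(2CK_1K_2(1+Pr^{-1}))^{-1/2}$, with $C$ a constant depending on the cut-offs. For $C=2C_0$ it equals $\beta/\sqrt{K_1}$, so the inertial range above includes the one in \cite{BG}. That $K_1$ need not enter the range can also be seen, for the Navier--Stokes equations, in \cite{DG3}. The only condition on $T$ used in the proof is $T\geq R^2/(\nu+\eta)$.
\end{remark}

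We now allow \eqref{eq:energy} to be strict. Define the total dissipation and the modified flux by
\[
D(\phi)=F(\phi)+H(\phi),\qquad \widetilde F(\phi)=F(\phi)-\big(D(\phi)-[E\phi]\big).
\]
Thus $\widetilde F$ is the flux less the gap in \eqref{eq:energy}. Its ensemble average is formed as in \eqref{eq:average}. Put $D_0=D(\phi_0)$, so that $D_0\geq E_0$.

Part (i) below is \cite[Theorem 7]{BG}. Part (ii) concerns the unmodified flux. It follows \cite{DG2,DG3} in counting the gap as dissipation, in the spirit of Duchon and Robert \cite{DR}.

\begin{theorem}\label{thm:weak}
Let $(u,b,P)$ be any suitable weak solution of 3D MHD, and take a $(K_1,K_2)$-cover at scale $R\leq R_0$.
\begin{enumerate}
\item[(i)] If $R\geq\tau/\beta$, then $\frac1{2K_1}E_0\leq\langle\widetilde F\rangle_R\leq2K_2E_0$.
\item[(ii)] If $R\geq(\nu e_0/D_0)^{1/2}/\beta$, and in particular if $R\geq\tau/\beta$, then
\[
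\frac1{2K_1}D_0\leq\langle F\rangle_R\leq2K_2D_0.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\widetilde F(S)=[ES]-H(S)$, which is the quantity estimated in the proof of Theorem \ref{thm:main}. This proves (i).

For (ii), apply \eqref{eq:energy} to the non-negative functions $S-\phi_0$ and $K_2\phi_0-S$ to get $D_0\leq D(S)\leq K_2D_0$. The first inequality in \eqref{eq:remainder} gives $|H(S)|\leq D_0/2$. Since $F(S)=D(S)-H(S)$, we conclude by \eqref{eq:average}.
\end{proof}

In particular, the conclusion of Theorem \ref{thm:main} holds as soon as \eqref{eq:energy} is an equality for the one function $\phi_0$. Its lower bound holds for every suitable weak solution.

\begin{remark}
For a smooth solution, integration by parts gives
\[
D_0=E_0+\frac{\theta(T)}{TR_0^3}\int e(x,T)\,\psi_0(x)\,dx.
\]
Smoothness therefore implies the equality assumed in Theorem \ref{thm:main} when $\theta$ vanishes at the final time, as in \cite{DG1}. When $\theta=1$ on $(2T/3,T)$, as in \cite{BG}, equality is an additional hypothesis. Theorem \ref{thm:weak}(ii) covers all smooth solutions in both cases. A similar terminal term is kept in \cite{Le}.

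For the second choice of $\theta$, no purely local argument can remove this term from the upper bound. Take $\nu=\eta=R_0=T=1$, $k>0$, $U\geq k^2$ and $\zeta=-1+ik$. Then
\[
u=(U,0,0),\qquad P=0,\qquad b_1=0,\qquad b_2+ib_3=9U\exp\big((\zeta^2-U\zeta)t+\zeta x_1\big)
\]
is a smooth solution, of infinite energy, with $E=(1+k^2)|b|^2$ and $-\nabla\cdot J=U|b|^2$. On $B(0,2)\times[0,1]$, the function $|b|$ is at least $U$, increases in $t$, and varies in $x$ by a bounded factor. Hence $e_0\leq c\,[|b|^2\phi_0]$ and $\tau^2\leq c/(1+k^2)$, with $c$ an absolute constant. On the other hand,
\[
F(S)=U\,[|b|^2S]\geq\frac{U}{1+k^2}\,E_0.
\]
Choosing first $k$ and then $U$ large gives $\tau<\beta R_0$ and $\langle F\rangle_R>2K_2E_0$.
\end{remark}

\section{Locality of the total energy flux}\label{sec:locality}

Let $\langle\Psi\rangle_R=R^3\langle F\rangle_R$ be the time and ensemble averaged flux without the normalization by mass. As in \cite{DG1,BG}, locality is a comparison of this quantity at two scales, and it follows from the near-constancy of $\langle F\rangle_R$.

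\begin{corollary}
For any suitable weak solution of 3D MHD and any $(K_1,K_2)$-covers at scales $r,R\in[\tau/\beta,R_0]$,
\[
\frac1{4K_1K_2}\Big(\frac rR\Big)^3\leq\frac{\langle\Psi\rangle_r}{\langle\Psi\rangle_R}\leq4K_1K_2\Big(\frac rR\Big)^3.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:weak}(ii), both $\langle F\rangle_r$ and $\langle F\rangle_R$ lie in $[D_0/(2K_1),\,2K_2D_0]$.
\end{proof}

For dyadic scales $r=2^jR$ the ratio is thus comparable to $2^{3j}$, uniformly over the inertial range.

\end{document}
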